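\documentclass{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\GC}{\mathsf{GC}}
\newcommand{\HGC}{\mathsf{HGC}}
\newcommand{\grt}{\mathfrak{grt}}
\newcommand{\pent}{\mathfrak{pent}}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\lp}{\text{-loop}}
\DeclareMathOperator{\ad}{ad}

\title[The pentagon equation with coefficients]{The pentagon equation with coefficients and the growth of hairy graph cohomology}
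\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Deligne--Drinfeld conjecture and its odd analog show that the lowest cohomology of Kontsevich's graph complex grows like $\rho^g/g$ in the even case, where $\rho^3=\rho+1$ and $g$ is the loop order, and is finite-dimensional in the odd case. We extend both upper bounds, up to polynomial factors, to graphs with any number $n$ of labelled hairs. In the degree governed by the pentagon equation, the odd hairy graph cohomology grows at most polynomially in $g$, and the even one at most like a polynomial times $\rho^g$. The second bound applies to the top weight part of $H^{4g-5+n}(\mathcal M_{g,n})$.
\end{abstract}

\maketitle

\section{Introduction}

The lowest cohomology of the even Kontsevich graph complex $\GC_2$ is the Grothendieck--Teichm\"uller Lie algebra $\grt_1$ \cite{Wil15}. By Brown \cite{Brown} and OpenAI \cite{OpenAI} this Lie algebra is free on generators of weights $3,5,7,\dots$. Its dimension in weight $g$ is therefore asymptotic to $\rho^g/g$, where $\rho=1.3247\ldots$ is the real root of $\rho^3=\rho+1$. Naef and Willwacher \cite{NW} showed that the corresponding Lie algebra for the odd complex $\GC_1$ is only two-dimensional.

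These results concern graphs with at most one hair. Many applications need more hairs. Hairy graph complexes compute the rational homotopy of spaces of long knots and string links \cite{AT,ST}, and the top weight cohomology of the moduli spaces of curves $\mathcal M_{g,n}$ \cite{CGP}. With hairs, the relevant cohomology is still described by a pentagon equation, but the space of unknowns has exponential growth rate $2$ in both parities. We are not aware of a better estimate for the solutions when there are two or more hairs. We show that the growth rates $\rho$ and $1$ of the hairless theory are upper bounds for every number of hairs.

\medskip
{\bf The pentagon equation with labels and main results.}
Fix $m\ge0$ and a parity $d\in\{1,2\}$. Let $\fl_r$ be the graded Lie algebra generated by symbols $t_{ij}$ of weight one and even symbols $\tau_i^\alpha$ of weight zero, where $1\le i\neq j\le r$ and $1\le\alpha\le m$. For $d=1$ the $t_{ij}=-t_{ji}$ are odd, and for $d=2$ the $t_{ij}=t_{ji}$ are even. The relations are, for distinct $i,j,k,l$,
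\[
[t_{ij},t_{kl}]=[t_{ij},t_{ik}+t_{jk}]=0,\qquad
[\tau_i^\alpha,\tau_j^\beta]=[\tau_k^\alpha,t_{ij}]=[\tau_i^\alpha+\tau_j^\alpha,t_{ij}]=0.
\]
We call the $\tau_i^\alpha$ \emph{labels}. An element is \emph{multilinear} if every upper index $\alpha$ occurs exactly once in each of its terms. Doubling and forgetting strands are defined as for the Drinfeld--Kohno Lie algebra, and doubling strand $i$ sends $\tau_i^\alpha$ to $\tau_i^\alpha+\tau_{i+1}^\alpha$. For odd $u$ we write $u^2=\frac12[u,u]$.

\begin{defi}
Let $\pent_{d,m}^{(g)}\subset\fl_3$ be the $\Q$-vector space of multilinear elements $\omega$ of weight $g$ that vanish on forgetting any one strand and satisfy
\begin{equation}\label{eq:pentagon}
\omega^{12,3,4}+\omega^{1,2,34}=\omega^{2,3,4}+\omega^{1,23,4}+\omega^{1,2,3}\qquad\text{in }\fl_4 .
\end{equation}
\end{defi}

\begin{ex}\label{ex:sigma}
For $m=0$ these spaces contain $\grt_1$ and its odd version. The odd generator $\sigma_3$ of \cite{NW} equals $[t_{12},t_{13}^2]$.
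\end{ex}

\begin{thm}\label{thm:main}
For every $m\geq0$ there is a constant $C$ such that for all $g\ge3$
\[
\dim\pent_{1,m}^{(g)}\le g^{C},\qquad\qquad \dim\pent_{2,m}^{(g)}\le g^{C}\rho^{\,g}.
\]
\end{thm}

Let $\HGC_d^{g,n}$ be the complex of connected graphs of loop order $g$ with $n$ numbered hairs, graded by the number $v$ of vertices. Its cohomology vanishes for $v<g+n-1$. We study the next degree, $v=g+n$. For $n=1$ this is the degree in which the Grothendieck--Teichm\"uller Lie algebras appear.

\begin{thm}\label{thm:graphs}
For $n\geq1$ and $g\ge3$ the space $H^{g+n}(\HGC_d^{g,n})$ is a subquotient of $\pent^{(g)}_{d,n-1}$. Hence there is a constant $C=C(n)$ with
\[
\dim H^{g+n}(\HGC_1^{g,n})\le g^{C},\qquad\qquad
\dim H^{g+n}(\HGC_2^{g,n})\le g^{C}\rho^{\,g}.
\]
\end{thm}

The $n$-hair complexes for long knots and string links are regraded direct summands of $\HGC_d^{g,n}$, so they obey the same bounds. We also obtain the following two statements.

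\begin{cor}\label{cor:Mgn}
For fixed $n\ge1$ and $g\geq3$, the top weight part of $H^{4g-5+n}(\mathcal M_{g,n};\Q)$ has dimension at most $g^{C}\rho^{\,g}$.
\end{cor}

\begin{cor}\label{cor:valence}
Fix $h$. The classes in $H^{k+1}(\GC_1^{k\lp})$ that can be represented by graphs without cut vertices and with all valences at most $h$ form a space whose dimension is bounded by a polynomial in $k$.
\end{cor}

The results stop short of an exact computation. The rate $\rho$ is attained for $n=1$, but for $n\ge2$ we do not know whether either group in Theorem~\ref{thm:graphs} vanishes for large $g$. We also do not determine $H^{k+1}(\GC_1^{k\lp})$, the diagonal next to the one computed in \cite{NW}.

\medskip
{\bf Relation to earlier proofs.}
Reducing modulo $2$ and setting squares of generators to zero are ideas of \cite{OpenAI}, simplified in \cite{Wil26,ES} and interpreted through a double covering in \cite{Mar}. Our retraction $h$ below is a form of the projection used in those papers. The factor $2$ that separates the odd from the even case is the one found in \cite{NW}. Commuting the pentagon with $t_{12}$ goes back to Drinfeld \cite{Dri}.

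The proof in \cite{NW} does not carry over to $m>0$. It uses that $(t_{12}+t_{13})^2+t_{23}^2$ is central and that the square attached to the point at infinity generates an invariant ideal. Labels destroy both properties. We therefore work modulo high powers of the ideals, and show that each face of the pentagon is linear on suitable generators except at boundedly many places of a word. A separate argument in Section~\ref{sec:deep} shows that a bounded power suffices.

\subsection*{AI usage statement}
This paper was written by an AI system. No computer calculation is used in the proofs.

\section{Proof of Theorem \ref{thm:main}}

Throughout this section we use the odd sign conventions over a field $\Bbbk$, which will be $\Q$ or $\F_2$. Brackets are graded commutators, $L_f$ is left multiplication by $f$, and $(f)$ is the two-sided ideal generated by $f$. No word that we consider contains the same label twice. \emph{Bounded} means bounded in terms of $m$ and an auxiliary integer $D$, independently of $g$.

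\subsection{Coordinates}
The kernel of forgetting strand $1$ in $\fl_r$ is free on the $t_{1j}$ and the $\tau_1^\alpha$. The other generators act on it by the derivations
\begin{equation}\label{eq:action}
t_{ij}\colon\ t_{1i}\mapsto-[t_{1i},t_{1j}],\quad t_{1j}\mapsto[t_{1i},t_{1j}],
\qquad\qquad
\tau_i^\alpha\colon\ t_{1i}\mapsto[t_{1i},\tau_1^\alpha],
\end{equation}
which vanish on the remaining letters. Indeed, these derivations satisfy the defining relations. For the $t_{ij}$ this is classical. For the labels, note that $\tau_i^\alpha+\tau_j^\alpha$ acts on $t_{1i}$ and $t_{1j}$ as $-\ad\tau_1^\alpha$. So the enveloping algebra $U(\fl_r)$ acts on the free associative algebra on the $t_{1j},\tau_1^\alpha$, by left multiplications and derivations. Each ideal $(t_{1j}^2)$ is a submodule.

We write $\tau$ for any of the $\tau_1^\alpha$, and name these free algebras for $r=3,4$ as follows:
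\begin{align*}
\cE&=\Bbbk\langle x,y,\tau\rangle,& x&=t_{12},\ \ y=t_{13},& s&=(x+y)^2,\\
\cF&=\Bbbk\langle z,a,b,\tau\rangle,& z&=t_{12},\ \ a=t_{13},\ \ b=t_{14},& o&=-(z+a+b).
\end{align*}
Let $\delta_a,\delta_b,\delta_\tau$ be the derivations of $\cF$ given by $t_{23},t_{24},\tau_2$. The first two annihilate $o$. The operators
\[
\hat a=L_a+\delta_a,\qquad \hat b=L_b+\delta_b,\qquad\hat\tau=L_\tau+\delta_\tau
\]
commute with $L_z$ in the graded sense. An element of $\pent^{(g)}_{1,m}$ is a polynomial $\omega(x,y)\in\cE$, where we suppress the labels. Put $\Theta(\omega)=\omega(\hat a,\hat b,\hat\tau)(1)$. Letting \eqref{eq:pentagon} act on $1$ and on $z$ gives
\begin{align}
\Theta(\omega)&=\omega(z+a,b)-\omega(z,a+b)+\omega(z,a),\label{eq:P1}\\
0&=\big[\omega(z+a,b)-\omega(z,a+b)+\omega(z,a),\,z\big]+\omega(\delta_a,\delta_b,\delta_\tau)(z).\label{eq:P2}
\end{align}
Let $Z^{(g)}(\Bbbk)\subset\cE$ be the space of multilinear solutions of \eqref{eq:P1} and \eqref{eq:P2} of weight $g$. The same two equations hold in the even case, with integer coefficients that agree with these modulo $2$. Hence
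\begin{equation}\label{eq:mod2}
\pent_{1,m}^{(g)}\subset Z^{(g)}(\Q),\qquad\qquad \dim_\Q\pent_{2,m}^{(g)}\le\dim_{\F_2}Z^{(g)}(\F_2).
\end{equation}

\subsection{Solutions are detected modulo one square}
For odd letters $p,q$ we have
\begin{equation}\label{eq:twist}
[(p+q)^2,q]=[p^2,q]+[p,q^2]\in(p^2,q^2).
\end{equation}
By \eqref{eq:action}, $t_{ij}^2$ acts as $-\ad(t_{1i}+t_{1j})^2$ on $t_{1i},t_{1j}$ and as zero on the other letters. So it acts as zero modulo $(t_{1i}^2,t_{1j}^2)$.

\begin{lemma}\label{lem:commute}
Let $k$ be $b$ or $o$, and let $\phi\in\Bbbk\langle e,k,\tau\rangle$ be homogeneous. If $[\phi(z+a,k),z]\in(z^2,a^2,k^N)$, then $\phi\in(k^N)+\Bbbk[e]$.
\end{lemma}
\begin{proof}
Use $z,a,k,\tau$ as free generators of $\cF$. Let $M$ be a word that does not contain $k^N$ and is not a power of $e$. Replace each maximal run of $e$ in $M$ by an alternating word in $z,a$ of the same length. An initial and a final run are distinct, so we can arrange that the result $\tilde M$ neither begins nor ends with $z$. Then $z\tilde M$ contains none of $z^2,a^2,k^N$. Its coefficient in $[\phi(z+a,k),z]$ is, up to sign, the coefficient of $M$ in $\phi$.
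\end{proof}

\begin{prop}\label{prop:detect}
If $\omega\in Z^{(g)}(\Bbbk)$ lies in $(x^2)$, then $\omega$ is a multiple of $x^g$.
\end{prop}
\begin{proof}
Modulo $(z^2,a^2)$ the elements $\omega(z,a+b)$ and $\omega(z,a)$ vanish. So does the operator $\omega(\delta_a,\delta_b,\delta_\tau)$, because $\delta_a^2$ does. Thus \eqref{eq:P2} gives $[\omega(z+a,b),z]\in(z^2,a^2)$. Apply Lemma~\ref{lem:commute} with $N>g$.
\end{proof}

\subsection{Block products and a retraction}\label{sec:blocks}
Let $G_1,G_2$ be finite sets of homogeneous elements of $\cE$ or $\cF$ that involve no labels. A \emph{block} is a product of elements of one of the two sets, called its \emph{entries}. Let $\cP_K(G_1;G_2)$ be the span of the products of at most $K$ factors, each a letter or a block. We write $\cP(G_1;G_2)$ when $K$ is bounded. A fixed derivation changes one letter or one entry in each term, so it increases $K$ by a bounded amount.

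Let $p$ be an odd generator of a free algebra $\mathcal A$. Let $\mathcal A^p$ be the subalgebra generated by $p^2$ and the elements $\xi,[p,\xi]$, where $\xi$ runs over the other generators. It is stable under $\ad p$. Every word factors uniquely into the words $pp$, $\xi$, $p\xi$, followed by at most one $p$. Hence $\mathcal A^p$ is free on the listed elements, and
\begin{equation}\label{eq:elim}
\mathcal A=\mathcal A^p\oplus\mathcal A^p\,p .
\end{equation}

Now let $p,q,k$ be three of the four letters $z,a,b,o$. Define an algebra morphism $h\colon\cF^p\to\Bbbk\langle e,k,\tau\rangle$ by
\[
p^2\mapsto0,\qquad q\mapsto0,\qquad[p,q]\mapsto e^2,\qquad \xi\mapsto\xi,\qquad[p,\xi]\mapsto[e,\xi]\qquad(\xi=k,\tau).
\]
Extend it to $\cF$ by $h(f_0+f_1p)=h(f_0)+h(f_1)e$.

\begin{lemma}\label{lem:retraction}
The map $h$ has the following properties.
\begin{enumerate}
\item $h(\phi(p+q,k))=\phi(e,k)$ for all $\phi$.
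\item $h$ annihilates $(p^2,q^2)$ and maps $(k^2)^D$ into $(k^2)^D$.
\item If $G_1,G_2\subset\cF^p$, then $h$ maps $\cP(G_1;G_2)$ into $\cP(hG_1;hG_2)$. In each term, all but boundedly many entries $\gamma$ are simply replaced by $h(\gamma)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) follows from \eqref{eq:elim} for the letter $e$, since $h((p+q)^2)=e^2$, $h([p+q,\xi])=[e,\xi]$, and $h(f\cdot(p+q))=h(f)e$ for $f\in\cF^p$.

For (2), let $f\in\cF^p$, and let $J$ be the ideal of $\cF^p$ generated by $f$ and $[p,f]$. Then $(f)^D=J^D\oplus J^Dp$. Now use $[p,p^2]=0$, $h([p,q^2])=h([[p,q],q])=0$ and $h([p,k^2])=[e,k^2]$.

For (3), express the boundedly many single letters in terms of $p,q,k,\tau$ and move each $p$ to the right. Each such move applies the derivation $\ad p$ at most once.
\end{proof}

\subsection{The operator $\Theta$}
We will reduce $\cF$ in three ways, each given by an ideal $\fa$ and a letter $\kappa$:
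\[
\text{(A)}\ \ \fa=(a^2,b^2),\ \kappa=z;\qquad
\text{(B)}\ \ \fa=(z^2,a^2),\ \kappa=o;\qquad
\text{(C)}\ \ \fa=(z^2,b^2),\ \kappa=o.
\]
The ideal $\fa$ is stable under $\delta_a,\delta_b,\delta_\tau$. The ideal $(\kappa^2)$ is stable under $\delta_a,\delta_b$, but $(o^2)$ is not stable under $\delta_\tau$.

For $r\in\Bbbk\langle z,a,b\rangle$, let $\ad'r$ be the derivation that equals $\ad r$ on $z,a,b$ and vanishes on the labels. Put
\[
\Gamma=\{x^2,\ y^2,\ s,\ [y,x^2],\ [x,y^2]\},\qquad \hat\gamma=\gamma(\hat a,\hat b)\quad(\gamma\in\Gamma).
\]
Each $\hat\gamma$ is a left multiplication plus a derivation that annihilates $o$ and the labels. We claim that modulo $\fa+(\kappa^2)$
\begin{equation}\label{eq:lr}
\hat\gamma\equiv L_{\ell(\gamma)+r(\gamma)}-\ad'r(\gamma),
\end{equation}
with $\ell$ and $r$ as follows:
\begin{equation}\label{eq:table}
\begin{array}{cc|ccccc}
&&x^2&y^2&s&[y,x^2]&[x,y^2]\\\hline
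\text{(A)}&\ell&[z,a]&[z,b]&0&-[z,[a,b]]&-[z,[a,b]]\\
&r&0&0&o^2&0&0\\\hline
\text{(B)}&\ell&[z,a]&0&[z,o]&[z,[a,o]]&0\\
&r&0&[a,o]&-[z,o]&0&[[z,a],o]
\end{array}
\end{equation}
Case (C) is obtained from (B) by exchanging $a$ with $b$ and $x$ with $y$.

To verify this, let $T$ be the action of $t_{34}^2$. Evaluation on generators gives
\begin{equation}\label{eq:squares}
\begin{gathered}
\hat a^2=L_{(z+a)^2-z^2}+\delta_a^2,\qquad \hat b^2=L_{(z+b)^2-z^2}+\delta_b^2,\\
\hat s=L_{o^2-z^2}+(\delta_a+\delta_b)^2,\qquad(\delta_a+\delta_b)^2=-\ad'o^2-T.
\end{gathered}
\end{equation}In case (A), $\delta_a^2\equiv\delta_b^2\equiv T\equiv0$. In case (B), $\delta_a^2\equiv0$. Moreover $(z+b)^2=(a+o)^2$ and $(a+b)^2=(z+o)^2$, so \eqref{eq:twist} gives $\delta_b^2\equiv-\ad'[a,o]$ and $T\equiv-\ad'[z,o]$. This proves the first three columns. The last two follow from
\[
[\hat b,L_{[z,a]}]=[\hat a,L_{[z,b]}]=-L_{[z,[a,b]]},\qquad
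[\hat a,L_r-\ad'r]=L_{\delta_ar}-\ad'(\delta_ar).
\]
As a check, for $\sigma_3=[x,y^2]$ both sides of \eqref{eq:P1} reduce to $-[z,[a,b]]$ in case (A) and to $[[z,a],o]$ in case (B).

\begin{lemma}\label{lem:theta}
In each of the three cases and for every $D$, there is a bounded $K$ such that
\[
\Theta(\omega)\in\cP_K(\ell(\Gamma);r(\Gamma))+\fa+(\kappa^2)^D
\]
for all multilinear $\omega\in\cE$. In case (C), if $\omega\in(s^N)$, then only products with at least $N-K$ entries $\pm[z,o]$ are needed. Here $K$ does not depend on $N$.
\end{lemma}
\begin{proof}
Applying \eqref{eq:elim} to $x$ and then to $y$ shows that $\Bbbk\langle x,y\rangle$ is spanned by words in $\Gamma$ followed by at most two letters. So we may assume that $\omega$ is a product of elements of $\Gamma$ and at most $3m+4$ letters. In the last assertion we may also assume that at least $N$ of the factors equal $s$.

Adjoin to $\cF$ a new free letter $\zeta$, and map the resulting algebra onto $\cF/\fa$ by $\zeta\mapsto\kappa^2$. We lift our operators along this map. The operators $\hat a,\hat b,\hat\tau$ lift to left multiplications plus derivations, and these lower the degree in $\zeta$ by at most one.

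Next write $\hat\gamma=L_f+\partial$. If $\kappa=o$, then $\partial(\kappa^2)=0$. If $\kappa=z$, then $\partial(\kappa^2)=-[f,\kappa^2]$, because $\hat\gamma$ commutes with $L_z$. Together with \eqref{eq:lr}, this shows that $\hat\gamma$ has a lift $I_\gamma+E_\gamma$ of the following form.
\begin{itemize}
\item $E_\gamma$ is a left multiplication plus a derivation, and it strictly raises the degree in $\zeta$.
\item $I_\gamma=L_{\ell}+(L_r-\ad r)+\partial^1$, where $\ell=\ell(\gamma)$ and $r=r(\gamma)$. The derivation $\partial^1$ vanishes on $z,a,b$ and sends $\tau\mapsto[r,\tau]$. It sends $\zeta\mapsto[r,\zeta]$ if $\kappa=o$, and $\zeta\mapsto-[\ell,\zeta]$ if $\kappa=z$.
\end{itemize}
Thus, up to signs, $I_\gamma$ inserts $\ell$ at the left end of a word, or $r$ at the right end, or one of the two next to a label or a $\zeta$. Which of the two is inserted depends only on the place. It follows that an arbitrarily long succession of operators $I_\gamma$, applied to a word with $j$ labels and $\zeta$'s, inserts at most $2j+2$ blocks and leaves the existing letters unchanged.

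Expand the lift of $\Theta(\omega)$. Terms with more than $D+3m+4$ operators $E_\gamma$ have degree at least $D$ in $\zeta$ and may be discarded. In the other terms, boundedly many operators are not of the form $I_\gamma$. Each of them adds boundedly many letters and changes at most one entry inserted earlier. This proves the first assertion. The second follows because in case (C) each $I_s$ inserts $\pm[z,o]$.
\end{proof}

\subsection{Two descriptions of a solution}
Put
\[
u=x^2,\qquad v=[x,y],\qquad v'=v+2u,\qquad w=[y,x^2].
\]

\begin{prop}\label{prop:forms}
For every $D$, each $\omega\in Z^{(g)}(\Bbbk)$ satisfies
\begin{align}
\omega&\in\cP\big(\{v,[x,y^2]\};\{s,[x,s]\}\big)+(x^2)^D,\label{eq:formA}\\
\omega&\in\cP\big(\{v',w\};\{u\}\big)+(s)^D.\label{eq:formB}
\end{align}
\end{prop}
\begin{proof}
For \eqref{eq:formA}, take $(p,q,k)=(b,a,z)$ and identify $e=y$, $k=x$. Apply $h$ to \eqref{eq:P1}. By Lemma~\ref{lem:retraction}, $h(\omega(z,a+b))=\omega$.

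The term $\Theta(\omega)$ is handled by case (A) of Lemma~\ref{lem:theta}. The entries $[z,a]$, $[z,b]$, $[z,[a,b]]$, $o^2$ lie in $\cF^b$, and $h$ sends them to $0$, $v$, $[x,y^2]$, $s$.

The term $\omega(z+a,b)$ is a polynomial in $b^2$, $z+a$, $[b,z+a]$, $\tau$, $[b,\tau]$, followed by at most one $b$. The map $h$ sends these five elements to $0$, $x$, $s-x^2$, $\tau$, $[y,\tau]$. Also $h(\omega(z,a))=\omega(x,0)$. So both images consist of boundedly many words in $x$ and $s$, separated by boundedly many letters. A word in $x$ and $s$ is a combination of words in $x^2,s,[x,s]$ followed by at most one $x$. Modulo $(x^2)^D$, fewer than $D$ factors $x^2$ occur. This proves \eqref{eq:formA}.

For \eqref{eq:formB}, take $(p,q,k)=(a,z,o)$ and identify $e=x$, $k=-(x+y)$. Now $h(\omega(z+a,b))=\omega$. The entries in case (B) lie in $\cF^a$, and
\[
[z,a]\mapsto u,\qquad [z,o]\mapsto0,\qquad[z,[a,o]]\mapsto0,\qquad[a,o]\mapsto-v',\qquad[[z,a],o]\mapsto w.
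\]
Next, $h(\omega(z,a+b))$ is a polynomial in $k$ and the labels, so it has bounded length modulo $(k^2)^D=(s)^D$. Finally, $h(\omega(z,a))$ is a polynomial in $u$, $\tau$, $[x,\tau]$, followed by at most one $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $d=2$]
Take $\Bbbk=\F_2$ and $D=1$ in \eqref{eq:formA}. Both sets consist of one element of weight $2$ and one of weight $3$, so each gives at most $\rho^j$ blocks of weight $j$. Hence the image of $Z^{(g)}(\F_2)$ in $\cE/(x^2)$ has dimension at most $g^C\rho^g$. By Proposition~\ref{prop:detect} the kernel has dimension at most one. Conclude by \eqref{eq:mod2}.
\end{proof}

\subsection{Comparing the two descriptions}
From now on $\Bbbk=\Q$. Reversing the order of the strands preserves \eqref{eq:pentagon}. So $\omega\mapsto\omega^{3,2,1}$ is an involution of $\pent_{1,m}^{(g)}$. It replaces $x,y,s$ by
\[
\bar x=t_{32},\qquad\bar y=t_{31},\qquad\bar s=(\bar x+\bar y)^2.
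\]

\begin{prop}\label{prop:poly}
For every $D$, the dimension of the image of $\pent_{1,m}^{(g)}$ in $\cE/(s)^D$ is bounded by a polynomial in $g$.
\end{prop}
\begin{proof}
\emph{Step 1.} We claim that
\begin{equation}\label{eq:formC}
\omega\in\cP\big(\{v,w\};\{u,w\}\big)+(s)^D .
\end{equation}
Apply \eqref{eq:formA}, with $D+m$ in place of $D$, to $\omega^{3,2,1}$. This expresses $\omega$ in $U(\fl_3)$ through $\bar x$, $\bar y$ and the $\tau_3^\alpha$. We recover $\omega\in\cE$ by letting this expression act on $1$.

Let $\delta$ be the action of $t_{23}$ on $\cE$, so that $\delta s=0$. Then $\bar x$ acts as $-\delta$ and $\bar y$ as $-L_y$. The four entries in \eqref{eq:formA} act as
\[
[\bar x,\bar y]=L_v,\qquad[\bar x,\bar y^2]=-L_{w+[x,s]},\qquad
\bar s=\delta^2+L_{s-u},\qquad[\bar x,\bar s]=-L_w.
\]
The operators $\delta^2=\bar x^2$, $L_s$ and $L_{[x,s]}$ raise the $(s)$-adic order. The operators $\bar x,\bar y$ do not lower it, and each of the $m$ labels lowers it by at most one. Hence $(\bar x^2)^{D+m}$ contributes to $(s)^D$. In the remaining terms only boundedly many order-raising operators occur, modulo $(s)^D$. All other entries act by left multiplication by $v$, $-w$ or by $-u$, $-w$. This gives \eqref{eq:formC}.

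\emph{Step 2.} Applying \eqref{eq:elim} twice, we get $\cE=\cE^+\otimes\langle1,x,y,yx\rangle$, where $\cE^+$ is the free algebra on
\[
u,\ v',\ w,\ s,\ [x,s]\qquad\text{and}\qquad\tau,\ [x,\tau],\ [y,\tau],\ [y,[x,\tau]].
\]
We use the resulting monomial basis of $\cE$. Since $[y,s]=-[x,s]$, the ideal $(s)^D$ is spanned by the monomials with at least $D$ letters $s$ or $[x,s]$. The \emph{skeleton} of a monomial is obtained by replacing $u$ and $v'$ by one common symbol.

Move the boundedly many single letters $x,y$ in \eqref{eq:formC} and \eqref{eq:formB} to the right. We find a bounded $K$ such that $\omega\in A+(s)^D$ and $\omega\in B+(s)^D$, for the following two spaces.
\begin{itemize}
\item $A$ is spanned by the products of at most $K$ factors, followed by one of $1,x,y,yx$. Each factor is a generator of $\cE^+$, a word in $v,w$, or a word in $u,w$.
\item $B$ is spanned by the monomials with at most $K$ maximal runs of $u$ and at most $K$ letters other than $u,v',w$.
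\end{itemize}
Since $v=v'-2u$, the spaces $A$, $B$ and $(s)^D$ are all graded by skeleton. So the image of $\omega$ lies in the image of $A\cap B$.

\emph{Step 3.} Fix a skeleton, and order its monomials lexicographically with $u>v'$. We claim that the largest monomial $M$ of a nonzero element of $A$ contains at most $2K$ letters $v'$.

Otherwise we can choose $K$ disjoint windows in $M$, each running from a letter $v'$ to the next position that carries $u$ or $v'$. On the two end positions of a window define a functional $\varphi$, in terms of the dual basis, by
\[
\varphi=(v'v')^*+\tfrac12(v'u)^*\qquad\text{or}\qquad\varphi=(v'u)^*-(uv')^*,
\]
according to whether $M$ reads $v'v'$ or $v'u$ there. In both cases $\varphi(u\otimes u)=\varphi(v\otimes v)=0$. At all other positions take the coefficient of the letter of $M$. The product of these functionals is $M^*$ plus a combination of coefficients of larger monomials.

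In each product spanning $A$, some window lies inside a single factor. Its end positions then carry $u\otimes u$ or $v\otimes v$. So the functional vanishes on $A$, which contradicts the maximality of $M$.

It follows that the largest monomials of elements of $A\cap B$ have boundedly many runs of $u$ and boundedly many letters other than $u$ and $w$. Such a monomial is determined by a bounded number of run lengths, up to boundedly many choices. So there are only polynomially many of them in weight $g$.
\end{proof}

\subsection{A bounded power suffices}\label{sec:deep}
In the next two propositions, note the difference between the power $(s)^D$ of an ideal and the much smaller ideal $(s^N)$.

\begin{prop}\label{prop:deep1}
There is an $N$, depending only on $m$, such that $\pent_{1,m}^{(g)}\cap(s^N)=0$ for all $g\geq3$.
\end{prop}
\begin{proof}
Take $(p,q,k)=(b,o,z)$ and identify $k=x$, $e=-(x+y)$. Then $h(\omega(z,a))=\omega$, and $h$ maps $(z^2,b^2,o^2)$ into $(x^2)$. Let $\omega\in(s^N)$ be a solution. The terms $\omega(z+a,b)$ and $\omega(z,a+b)$ lie in $(o^2)$. So \eqref{eq:P1} gives $\omega\equiv h(\Theta(\omega))$ modulo $(x^2)$.

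Use case (C) of Lemma~\ref{lem:theta} with $D=1$. All entries lie in $\cF^b$, and $h([z,o])=0$. If $N$ is large, Lemma~\ref{lem:retraction}(3) leaves an entry $h([z,o])$ in every term. Hence $\omega\in(x^2)$. A Lie element of weight at least $3$ has no term $x^g$, so $\omega=0$ by Proposition~\ref{prop:detect}.
\end{proof}

\begin{prop}\label{prop:deep2}
For every $N$ there is a $D$, depending only on $m$ and $N$, with the following property. If $g\geq3$ and $\omega\in\pent_{1,m}^{(g)}$ satisfies $\omega\in(x^2,y^2)$ and $\omega^{3,2,1}\in(s)^D$, then $\omega\in(s^N)$.
\end{prop}
\begin{proof}
The element
\[
c=t_{12}^2+t_{13}^2+t_{23}^2+[t_{12},t_{13}]=s+t_{23}^2=\bar s+x^2
\]
is symmetric in the three strands and commutes with all $t_{ij}$. By hypothesis $\omega\in(\bar s)^D\subset(x^2)+(c)^D$ in $U(\fl_3)$.

We let $U(\fl_3)$ act on $\cE$, and also on $\cF$ through the strands $2,3,4$. On $\cE$, the element $c$ inserts $s$ at the right end of a word or next to a label. On $\cF$ it acts as $-\ad'o^2$ by \eqref{eq:squares}, so it inserts $o^2$ at an end or next to a label.

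A multilinear product in $(c)^D$ contains a factor $c^j$ with $j\ge D/(m+1)$. This factor creates a run of at least $j/(2m+2)$ copies of $s$, respectively $o^2$. The generators $t_{ij}$ applied afterwards leave the run intact, and each of the at most $m$ labels cuts it at most once. So for large $D$ the product maps $1$ into $(s^N)$, and $z$ into $(o^{2N})$. The ideal $(x^2)$ maps $1$ into $(x^2)$, and $z$ into $(z^2,a^2)$. Therefore
\[
\omega\in(x^2)+(s^N)\subset\cE,\qquad\qquad\omega(\delta_a,\delta_b,\delta_\tau)(z)\in(z^2,a^2,o^{2N}).
\]
The first inclusion gives $\omega(z,a+b)\in(z^2,o^{2N})$. The hypothesis $\omega\in(x^2,y^2)$ gives $\omega(z,a)\in(z^2,a^2)$. Now \eqref{eq:P2} shows that
\[
[\omega(z+a,b),z]\in(z^2,a^2,o^{2N}).
\]
Write $\omega$ in the letters $e=x$ and $k=-(x+y)$. As a Lie element of weight at least $3$ it has no term $e^g$. So Lemma~\ref{lem:commute} gives $\omega\in(k^{2N})=(s^N)$.
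\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $d=1$]
Choose $N$ as in Proposition~\ref{prop:deep1}, and then $D$ as in Proposition~\ref{prop:deep2}. The two propositions show that the map
\[
\pent^{(g)}_{1,m}\longrightarrow\cE/(x^2,y^2)\ \oplus\ \cE/(s)^D,\qquad\omega\longmapsto(\omega,\omega^{3,2,1}),
\]
is injective. The first summand has a basis of words in which $x$ and $y$ alternate between labels. Its multilinear part of weight $g$ therefore has dimension $O(g^m)$. The image in the second summand has polynomially bounded dimension by Proposition~\ref{prop:poly}.
\end{proof}

\section{Graph cohomology and the proof of Theorem \ref{thm:graphs}}

\subsection{Recollection: Hairy and internally connected graphs}
The complex $\HGC_d^{g,n}$ is spanned by connected graphs of loop order $g$ with $n$ numbered hairs, no tadpoles, and all vertices at least trivalent. Orientations are those of $\GC_d$, and the differential splits vertices; see \cite{AT,ST}. Other conventions for the hairs only change degrees and twist the action of $S_n$ by a sign.

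Put $m=n-1$. Let $\mathsf I_r$ be the analogous complex of graphs with $m$ numbered hairs and, in addition, $r$ numbered external vertices of arbitrary valence. We require that some edge or hair meets an external vertex, and that the graph is connected after the external vertices are deleted, the incident edges being kept as open ends. Besides splitting internal vertices, the differential splits an internal vertex off an external one. The \emph{weight} of a graph is the number of its edges other than hairs, minus the number $v$ of its internal vertices. Doubling and forgetting external vertices makes $\mathsf I_\bullet$ a cosimplicial complex.

For $m=0$ the following lemma is well known; see \cite{SW,Wil15}. We include the extension to hairs, which uses the induction of Lambrechts and Voli\'c \cite{LV}.

\begin{lemma}\label{lem:icg}
In weight $g$ the cohomology of $\mathsf I_r$ is concentrated in $v=g+m-1$. There it is the multilinear part of $\fl_r$ of weight $g$, compatibly with the cosimplicial structure.
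\end{lemma}
\begin{proof}
Let $\mathsf G_r$ be the commutative dg algebra of graphs with $r$ external vertices and any number of hairs labelled by $1,\dots,m$, in which every internal vertex is connected to an external one. Its differential contracts edges that have an internal endpoint and are not hairs. This algebra is free on the internally connected graphs, and $\mathsf I_r$ is dual to the multilinear part of its indecomposables.

Consider the graphs in which the vertex $r$ is isolated, or meets only one edge to another external vertex, or meets only one hair. They span a subcomplex
\[
\mathsf G_{r-1}\otimes\big(\Q\oplus\langle\theta_{rj}\rangle_{j<r}\oplus\langle\eta_r^\alpha\rangle_\alpha\big),
\]
where $\theta_{ij}$ denotes an edge and $\eta_i^\alpha$ a hair at $i$. In the quotient, contracting the edge at $r$ is a bijection from the graphs in which $r$ is univalent to those in which it has valence at least two. So the quotient is acyclic.

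By induction, $H(\mathsf G_r)$ has a basis of products of the $\theta_{ij}$, $j<i$, and the $\eta_i^\alpha$, with at most one factor for each first index $i$. Graphs with one trivalent internal vertex give the Arnold relations, $\theta_{ij}^2=0$, $\theta_{ij}(\eta_i^\alpha-\eta_j^\alpha)=0$ and $\eta_i^\alpha\eta_i^\beta=0$. These relations suffice to reduce any product to the basis. Thus $H(\mathsf G_r)$ is a quadratic algebra with a PBW basis, hence Koszul, and its Koszul dual Lie algebra is $\fl_r$.

Sending all graphs with internal vertices to zero is a quasi-isomorphism $\mathsf G_r\to H(\mathsf G_r)$ that respects the structure maps. So $H(\mathsf I_r)$ is the multilinear part of the homotopy Lie algebra $\fl_r$ of $H(\mathsf G_r)$. A Lie word of length $g+m$ corresponds to $g+m-1$ internal vertices.
\end{proof}

\subsection{Proof of Theorem \ref{thm:graphs}}
The argument is that of Turchin's Hodge decomposition \cite{Tur,AT}. Fix the weight $g\ge3$. Let $\mathsf T$ be the normalized total complex of $\mathsf I_\bullet$, in which a graph of $\mathsf I_r$ has degree $v-(g+m-1)+r$. It is finite-dimensional. By Lemma~\ref{lem:icg}, $H(\mathsf T)$ is the cohomology of the normalized multilinear part of $\fl_\bullet$ in weight $g$. This vanishes in degrees below $2$, because $\fl_1$ has weight zero. Its cocycles of degree $3$ form the space $\pent^{(g)}_{d,m}$.

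Now filter $\mathsf T$ by $v$. On the graphs with $j$ edges ending at external vertices, the cosimplicial differential is that of $r\mapsto(\Q^r)^{\otimes j}$. Its cohomology is spanned by the antisymmetric multilinear tensor in degree $j$. Hence $\mathsf T$ is quasi-isomorphic to its subcomplex of graphs whose external vertices are univalent and antisymmetrized.

That subcomplex is a direct sum over the number of external vertices. The summand with one external vertex is $\HGC_d^{g,n}$, and its graphs with $v$ vertices have degree $v-g-n+3$. So $H^v(\HGC_d^{g,n})$ vanishes for $v<g+n-1$, and $H^{g+n}(\HGC_d^{g,n})$ is a direct summand of $H^3(\mathsf T)$. The bounds now follow from Theorem~\ref{thm:main}. \qed

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:Mgn}]
Chan, Galatius and Payne \cite{CGP} identify $W_0H^j_c(\mathcal M_{g,n};\Q)$ with $\tilde H^{j-1}(\Delta_{g,n};\Q)$, where $\Delta_{g,n}$ is the moduli space of tropical curves. They also show that the locus of curves with a tadpole or a vertex of positive genus is contractible. The relative cochain complex is $\HGC_2^{g,n}$, and $j=v+g-1$ is the number of edges other than hairs. For $v=g+n$ we get $j=2g+n-1$. By Poincar\'e duality, $W_0H_c^{2g+n-1}$ is dual to the top weight part of $H^{4g-5+n}$.
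\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:valence}]
Take $d=1$ and $m=0$. Let $\gamma$ be a cocycle as in the statement, so its graphs have $k+2$ vertices. Let $\gamma_1\in\mathsf I_1$ be the sum over all ways of declaring one vertex external. Its differential is, up to sign, the sum over all ways of attaching a hair to $\gamma$; see \cite{Wil15}. Attaching a hair is injective on cohomology by \cite[Theorem~1 and Section~8.2]{TW}.

Let $\mathsf Q$ be the quotient of the subcomplex of $\mathsf I_1$ with external valence at most $h$ by the subcomplex with external valence one. Then $\gamma_1$ is a cocycle of $\mathsf Q$, and its class determines that of $\gamma$. Filter $\mathsf Q$ by the external valence $j$. The $j$-th graded piece is a direct summand of $\HGC_1^{g,j}$ with $g=k-j+1$, and $\gamma_1$ has $k+1=g+j$ internal vertices. The dimension in question is therefore at most
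\[
\sum_{j=2}^h\dim H^{k+1}\big(\HGC_1^{k-j+1,\,j}\big).
\]
By Theorem~\ref{thm:graphs} this is bounded by a polynomial in $k$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AT} G.~Arone and V.~Turchin, \emph{Graph-complexes computing the rational homotopy of high dimensional analogues of spaces of long knots}, Ann. Inst. Fourier 65 (2015), 1--62.

\bibitem{Brown} F.~Brown, \emph{Mixed Tate motives over $\mathbb Z$}, Ann. of Math. 175 (2012), 949--976.

\bibitem{CGP} M.~Chan, S.~Galatius and S.~Payne, \emph{Topology of moduli spaces of tropical curves with marked points}, arXiv:1903.07187.

\bibitem{Dri} V.~Drinfeld, \emph{On quasitriangular quasi-Hopf algebras and on a group that is closely connected with $\mathrm{Gal}(\overline{\Q}/\Q)$}, Algebra i Analiz 2 (1990), 149--181.

\bibitem{ES} B.~Enriquez and L.~Schneps, \emph{A simplified version of OpenAI's proof of the Deligne--Drinfeld conjecture}, arXiv:2612.14051.

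\bibitem{LV} P.~Lambrechts and I.~Voli\'c, \emph{Formality of the little $N$-disks operad}, Mem. Amer. Math. Soc. 230 (2014).

\bibitem{Mar} N.~Markarian, \emph{A remark on the AI proof of the Deligne--Drinfeld conjecture}, arXiv:2611.01745.

\bibitem{NW} F.~Naef and T.~Willwacher, \emph{An odd version of the Grothendieck--Teichm\"uller Lie algebra and the odd Deligne--Drinfeld conjecture}, arXiv:2610.41766.

\bibitem{OpenAI} OpenAI, \emph{The Deligne--Drinfeld conjecture}, preprint, 2026.

\bibitem{SW} P.~\v Severa and T.~Willwacher, \emph{Equivalence of formalities of the little discs operad}, Duke Math. J. 160 (2011), 175--206.

\bibitem{ST} P.~A.~Songhafouo Tsopm\'en\'e and V.~Turchin, \emph{Rational homology and homotopy of high dimensional string links}, arXiv:1504.00896.

\bibitem{Tur} V.~Turchin, \emph{Hodge-type decomposition in the homology of long knots}, J. Topol. 3 (2010), 487--534.

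\bibitem{TW} V.~Turchin and T.~Willwacher, \emph{Commutative hairy graphs and representations of $\mathrm{Out}(F_r)$}, J. Topol. 10 (2017), 386--411.

\bibitem{Wil15} T.~Willwacher, \emph{M.~Kontsevich's graph complex and the Grothendieck--Teichm\"uller Lie algebra}, Invent. Math. 200 (2015), 671--760.

\bibitem{Wil26} T.~Willwacher, \emph{The Deligne--Drinfeld conjecture after OpenAI}, arXiv:2610.15592.

\end{thebibliography}

\end{document}
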